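\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\reg}{reg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Monomial ideals of intersection type]{Monomial ideals of intersection type and their socle monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by counting degrees of monomials, of the theorem of Herzog and Vladoiu on the existence and uniqueness of presentations of a monomial ideal as an intersection of powers of monomial prime ideals.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we simplify the proof of the main theorem of Herzog and Vladoiu \cite[Theorem 1.1]{HV}. They say that a monomial ideal is of {\em intersection type} if it is an intersection of powers of monomial prime ideals. Their theorem recognizes these ideals from the socle degrees of their monomial localizations, and shows that an irredundant presentation of this kind is unique. Mafi and Naderi \cite{MN} apply the criterion to a conjecture on polymatroidal ideals, and Bruns and Conca \cite{BC} consider the analogous property for arbitrary ideals, which they call being $P$-adically closed. The only earlier proof of the theorem known to us is the original one.

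In Section 1 we prove the theorem. The point is Lemma~\ref{key}: a socle monomial at $\pp$ can escape from an intersection of prime powers only through a power of $\pp$ itself, and it misses that power by exactly one degree. This one observation gives the necessity of the criterion and identifies both the primes and the exponents. The proof in \cite{HV} obtains these in three steps, from the uniqueness theorem for primary decompositions, the computation of a saturation from such a decomposition, and the socle of the quotient of an ideal by a truncation. For sufficiency it localizes a quotient $J/I$ at a minimal prime to get a module of finite length. We choose instead a maximal element in a finite set of monomials. Thus no primary decomposition, truncation or auxiliary module occurs. The only result quoted is the textbook description of the associated primes of a monomial ideal, which links them to the socles, as it does in \cite{HV}.

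The argument also shows that each socle lives in a single degree, and that the exponents are the initial degrees of the localizations. In Section 2 we use this to describe the redundant presentations, and to see that the regularity bound of \cite[Theorem 1.3]{HV} follows from the definition of regularity.

Two devices in the proof are borrowed from the theory of irreducible decompositions. Capping the exponents in order to have maximal standard monomials is familiar from Bayer, Peeva and Sturmfels \cite[Section 8]{BPS}. Monomials with large exponents outside $\pp$ are used by Ambhore and Sengupta \cite[Theorem 3.1]{AS} to write $\pp$ as a colon ideal. For symbolic powers of squarefree ideals, where there are no embedded primes, conditions on exponents related to Lemma~\ref{key} serve in \cite{CHJV} to compute v-numbers. Our step (iii)$\Rightarrow$(ii) is the usual remark, also used in \cite{HV}, that an element of top degree lies in the socle. Numbered references to papers follow their arXiv versions.

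\section{What does a socle monomial say about a presentation?}

Throughout, $K$ is a field and $I$ is a non-zero proper monomial ideal of $S=K[x_1,\ldots,x_n]$. We follow the notation of \cite{HV}. Let $\pp$ be a monomial prime ideal, generated by a non-empty set of variables. We write $S(\pp)$ for the polynomial ring in these variables and $\mm_\pp$ for its graded maximal ideal. Setting all other variables equal to $1$ turns a monomial $u\in S$ into a monomial $u_\pp\in S(\pp)$, and turns $I$ into its {\em monomial localization} $I(\pp)\subset S(\pp)$. We put $\widetilde{I(\pp)}=\bigcup_k I(\pp):\mm_\pp^k$. The least and the greatest degree in which a graded module $M$ is non-zero are denoted by $\min(M)$ and $\max(M)$. Directly from the definitions,
\begin{equation}\label{degree}
u\in\pp^d\iff \deg u_\pp\geq d,\qquad\text{and hence}\qquad I\subset\pp^d\iff\min(I(\pp))\geq d.
\end{equation}

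A {\em socle monomial at $\pp$} is a monomial $v\in S(\pp)\setminus I(\pp)$ with $xv\in I(\pp)$ for every variable $x\in\pp$. These monomials give a $K$-basis of $\Soc(S(\pp)/I(\pp))$. It is standard that
\begin{equation}\label{ass}
\Ass(S/I)=\{\pp : \text{there is a socle monomial at }\pp\}.
\end{equation}
We recall the reason. If $y$ is the product of the variables outside $\pp$, then $u_\pp\in I(\pp)$ means that $uy^k\in I$ for $k\gg0$. So a socle monomial $v$ at $\pp$ satisfies $I:vy^k=\pp$ for $k\gg 0$. Conversely, by \cite[Corollaries 1.3.9 and 1.3.10]{HH} each associated prime is a monomial prime of the form $\pp=I:w$ with $w$ a monomial, and then $w_\pp$ is a socle monomial at $\pp$.

\begin{Lemma}\label{key}
Let $I=\bigcap_{i=1}^r\pp_i^{d_i}$ with monomial prime ideals $\pp_i$, and let $v$ be a socle monomial at $\pp$. Then for some $i$ we have
\[
\pp_i=\pp\qquad\text{and}\qquad d_i=\min(I(\pp))=\deg v+1.
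\]
\end{Lemma}

\begin{proof}
With $y$ as above, let $w=vy^k$, where $k\geq\max_i d_i$ is so large that $xw\in I$ for all variables $x\in\pp$. Since $w\notin I$, there is an $i$ with $w\notin\pp_i^{d_i}$. A variable outside $\pp$ does not belong to $\pp_i$, because its exponent in $w$ is at least $d_i$. A variable $x\in\pp$ does belong to $\pp_i$, by \eqref{degree}, because $xw\in\pp_i^{d_i}$. Hence $\pp_i=\pp$, and \eqref{degree} gives
\[
\deg v<d_i\leq\min(I(\pp))\leq\deg(xv)=\deg v+1.\qedhere
\]
\end{proof}

Apart from its last sentence, the following is \cite[Theorem 1.1]{HV}.

\begin{Theorem}\label{main}
{\em (a)} These conditions on $I$ are equivalent:
\begin{enumerate}
\item[(i)] $I$ is of intersection type;
\item[(ii)] each $\pp\in\Ass(S/I)$ admits an integer $a_\pp>0$ with $I(\pp)=\widetilde{I(\pp)}\cap\mm_\pp^{a_\pp}$;
\item[(iii)] each $\pp\in\Ass(S/I)$ satisfies $\min(I(\pp))>\max(\Soc(S(\pp)/I(\pp)))$.
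\end{enumerate}

{\em (b)} If $I=\bigcap_{i=1}^r\pp_i^{d_i}$ with monomial prime ideals $\pp_i$, and no term can be omitted, then $\Ass(S/I)=\{\pp_1,\ldots,\pp_r\}$ and
\[
d_i=\max(\Soc(S(\pp_i)/I(\pp_i)))+1\quad\text{for } i=1,\ldots,r.
\]
Moreover $d_i=\min(I(\pp_i))$, and the whole socle of $S(\pp_i)/I(\pp_i)$ lies in degree $d_i-1$.
\end{Theorem}

\begin{proof}
(a) The implication (i)$\Rightarrow$(iii) is contained in Lemma~\ref{key}.

(iii)$\Rightarrow$(ii): Take $a_\pp=\min(I(\pp))$. The inclusion $\subset$ is clear. A monomial $u\in\widetilde{I(\pp)}\setminus I(\pp)$ has a monomial multiple of greatest degree in $S(\pp)\setminus I(\pp)$. This multiple is a socle monomial, so $\deg u<a_\pp$ by (iii).

(ii)$\Rightarrow$(i): We show that $I=\bigcap_{\pp\in\Ass(S/I)}\pp^{a_\pp}$. The inclusion $\subset$ holds by \eqref{degree}. Let $u\notin I$ be a monomial, and let $z=(x_1\cdots x_n)^N$ be a multiple of $u$ and of all minimal monomial generators of $I$. Choose a monomial $w\notin I$ of greatest degree with $u\mid w\mid z$, and let $\pp$ be generated by the variables dividing $z/w\neq1$. Then $xw\in I$ for each variable $x\in\pp$, by maximality. Also $w_\pp\notin I(\pp)$, since $w\notin I$ and the variables outside $\pp$ already have exponent $N$ in $w$. So $w_\pp$ is a socle monomial. In particular $\pp\in\Ass(S/I)$ and $w_\pp\in\widetilde{I(\pp)}\setminus I(\pp)$. Now (ii) gives $\deg u_\pp\leq\deg w_\pp<a_\pp$, that is, $u\notin\pp^{a_\pp}$.

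\medskip
(b) The proof of (a) shows that
\begin{equation}\label{canonical}
I=\bigcap_{\pp\in\Ass(S/I)}\pp^{\min(I(\pp))}.
\end{equation}
By \eqref{ass} and Lemma~\ref{key}, every term of \eqref{canonical} occurs among the $\pp_i^{d_i}$. By irredundancy there are no other terms. The socle degrees are given by Lemma~\ref{key}.
\end{proof}

The presentation \eqref{canonical} is the {\em canonical primary decomposition} of \cite{HV}.

\begin{Example}
The ideal $(x_1^2,x_1x_2)\subset K[x_1,x_2]$ has two socle monomials, namely $1$ at $(x_1)$ and $x_1$ at $(x_1,x_2)$. They account for the two terms of $(x_1)\cap(x_1,x_2)^2$. The ideal $(x_1,x_2^2)$ has only the socle monomial $x_2$ at $(x_1,x_2)$, and it violates (iii). So it is not sufficient that each socle lives in a single degree.
\end{Example}

\section{Some consequences for the exponents}

Lemma~\ref{key} does not require irredundancy, and so it controls all presentations of $I$.

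\begin{Corollary}\label{all}
Let $I$ be of intersection type, and let an integer $d_\pp\geq0$ be given for each monomial prime ideal $\pp$. Then $I=\bigcap_\pp\pp^{d_\pp}$ if and only if $d_\pp\leq\min(I(\pp))$ for all $\pp$, with equality whenever $\pp\in\Ass(S/I)$.
\end{Corollary}

\begin{proof}
By \eqref{degree}, the inequalities say that $I\subset\bigcap_\pp\pp^{d_\pp}$. Given this inclusion, the equalities are necessary by \eqref{ass} and Lemma~\ref{key}, and sufficient by \eqref{canonical}.
\end{proof}

The next statement is \cite[Theorem 1.3]{HV}. It is proved there from the behaviour of regularity in exact sequences and a theorem of Eisenbud and Goto on truncations. Neither is needed once the exponents are known to be initial degrees.

\begin{Corollary}\label{regularity}
Suppose that $I=\bigcap_{\pp\in\Ass(S/I)}\pp^{d_\pp}$, and let $\pp\in\Ass(S/I)$. Then $d_\pp\leq\reg(I(\pp))$, with equality exactly when $I(\pp)$ has a linear resolution.
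\end{Corollary}

\begin{proof}
By Corollary~\ref{all} we have $d_\pp=\min(I(\pp))$. Hence each non-zero graded Betti number $\beta_{ij}$ of $I(\pp)$ has $j-i\geq d_\pp$. The regularity is the largest of these differences $j-i$, and the resolution is linear exactly when all of them equal $d_\pp$.
\end{proof}

\end{document}
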